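# Nonamenable "factors" of the cubic lattice and of finitely presented groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an invariant percolation on $\mathbb Z^d$, $d\ge3$, whose clusters are indistinguishable and whose adjacency graph is the 3-regular tree. This answers a question of Benjamini left open by Timár. More generally, a finitely presented group carries such a percolation, with infinite clusters, if and only if it has arbitrarily sparse invariant connected subsets, does not have property (T), and is not virtually $\mathbb Z^2$. For amenable groups the criterion is transience. We also determine all the infinite graphs that can replace the tree, in $\mathbb Z^d$ and in $\mathbb R^d$, when the clusters are indistinguishable with scenery.

## 1. Introduction

**Definition 1 (Factors).** Let $H$ be a Cayley graph of a finitely generated group $\Gamma$. A *tiling* of $H$ is a partition of its vertices into connected sets, called *tiles*. These are the clusters of a bond percolation. Two disjoint sets *touch* if an edge joins them, and touching defines the *adjacency graph* on the tiles.

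The tiles of a $\Gamma$-invariant random tiling $\mathcal P$ are *indistinguishable with scenery* if the following holds for every $\Gamma$-invariant Borel set $\mathcal A$ of pairs (tiling, tile). Either almost surely $(\mathcal P,P)\in\mathcal A$ for all $P\in\mathcal P$, or almost surely for none.

A locally finite graph is a *factor* of $H$ if it is almost surely the adjacency graph of an invariant tiling whose tiles are infinite and indistinguishable with scenery.

This is the notion of indistinguishability of Lyons and Schramm [LS], and the strongest one considered in [T]. It implies that the tiles are indistinguishable as subsets of $H$ and as abstract graphs.

Timár [T] found an isometry-invariant tiling of $\mathbb R^d$, $d\geq 3$, by indistinguishable polyhedra that are adjacent like the 3-regular tree $T_3$. His construction uses arbitrarily thin layers and tunnels, and the lattice version remained open.

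**Question 1.1** (Benjamini; [T, Question 7.1])**.** Can an invariant percolation on $\mathbb Z^3$ have indistinguishable clusters with adjacency graph $T_3$?

**Theorem 1.2 (The tree in the lattice).** For every $d\ge3$, the tree $T_3$ is a factor of $\mathbb Z^d$. The tiling can be chosen as a factor of iid.

Invariance here refers to translations. Applying a uniformly random lattice symmetry that fixes the origin gives invariance under all automorphisms.

Theorem 1.2 is a case of two classification theorems. The first concerns the ambient group. Say that $\Gamma$ has the *sparse unique cluster property* if for every $\varepsilon>0$ there is an invariant random nonempty connected subset of $H$ of density at most $\varepsilon$. This does not depend on the generators, and it implies that $\Gamma$ has cost one; see [HP, PR].

Call a graph *$k$-simply connected* if it becomes simply connected when discs are attached to its cycles of length at most $k$. Call it *amenably transitive* if some closed amenable group of its automorphisms is transitive on the vertices. The tree $T_3$ is amenably transitive, through the stabilizer of an end.

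**Theorem 1.3 (Groups with a tree factor).** Let $H$ be any Cayley graph of a finitely presented group $\Gamma$. The following are equivalent.

1. $T_3$ is a factor of $H$.
2. Every infinite, 3-simply connected, amenably transitive graph is a factor of $H$.
3. $\Gamma$ has the sparse unique cluster property, does not have property (T), and is not virtually $\mathbb Z^2$.

If $\Gamma$ is amenable, these hold if and only if $H$ is transient, and the tilings can be chosen as factors of iid.

For instance, the theorem gives a tree factor for the Heisenberg group, for $F_2\times F_2$, and for the groups of fibered hyperbolic 3-manifolds. It excludes one for surface groups and for $SL_3(\mathbb Z)$.

The second classification concerns the adjacency graph.

**Theorem 1.4 (All factors).** Let $G$ be an infinite connected locally finite graph, and let $d\ge3$.

(a) $G$ is a factor of $\mathbb Z^d$ if and only if it is amenably transitive and 4-simply connected.

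(b) Let $H$ be a transient, amenable, 3-simply connected Cayley graph. Then $G$ is a factor of $H$ if and only if it is amenably transitive and 3-simply connected.

(c) $G$ is the adjacency graph of an isometry-invariant locally finite polyhedral tiling of $\mathbb R^d$, with tiles indistinguishable with scenery, if and only if it is amenably transitive.

In (c), tilings are understood as in [T]: tiles are connected open polytopes, and they are adjacent when they share a $(d-1)$-dimensional face. Part (c) answers the version with scenery of [T, Question 7.4]. Its necessity half says nothing about the weaker notion in which a tile is inspected on its own.

Thus products of regular trees and the Bruhat–Tits buildings of $PGL_n(\mathbb Q_p)$ are factors of $\mathbb Z^3$. Cayley graphs of the lamplighter group occur in $\mathbb R^3$ but in no $\mathbb Z^d$. The graphs of regular tessellations of the hyperbolic plane occur in neither.

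The closest earlier work is [T]. Mester [M] and Garcia-Sanchez [GS] construct invariant percolations with many infinite clusters of prescribed kinds, but their concern is the clusters rather than the adjacencies. The amenability condition has a counterpart in ergodic theory, where connectedness plays no role: Zimmer's theorem on ranges of cocycles [Z, FSZ], and its converse [GoS]. We use the former directly, and our frames are a version of the product-type cocycles known from that theory. Filling squares is a familiar device for graph homomorphisms from $\mathbb Z^d$; see [CGHO]. Other borrowed ideas are credited where they appear.

The construction has four steps.

1. A slowly varying random field of automorphisms makes the vertices of $G$ indistinguishable before any tile is built.
2. For each vertex of a tree covering $G$ we build a connected network in $H$, so that distant vertices get distant networks. This uses transience in the amenable case, and sparse connected sets in the nonamenable case.
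3. Finite presentation allows us to fatten the networks into a tiling whose adjacency graph is the tree.
4. Finite surgeries fold this tree onto $G$.

Section 2 contains step 1, and Section 3 contains step 3. Step 2 is carried out in Sections 4 and 5, and step 4 in Section 6. Section 7 proves the necessity statements.

## 2. Definitions; the "Mixing lemma"

Graphs are simple, connected and locally finite. The group $\Gamma$ acts on $H$ from the left. Its identity is $o$, balls are denoted by $B(x,r)$, and $V(r)=|B(o,r)|$. Fix geodesics $[x,y]$ with $\gamma[x,y]=[\gamma x,\gamma y]$. A map between graphs is *Lipschitz* if it sends neighbors to equal or neighboring vertices. MTP stands for the mass transport principle [BLPS].

**Lemma 2.1.** Consider an invariant tiling with infinite tiles and a locally finite adjacency graph. Suppose that an invariant rule assigns a subset of $P$ to every tuple $(P,P_1,\dots,P_m)$ of tiles. Then almost surely each of these subsets is empty or infinite.

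*Proof.* Fix $n$. Take the union of the finite subsets assigned to tuples with every $P_i$ within adjacency distance $n$ of $P$. This is a finite subset of $P$. If it is nonempty, let each vertex of $P$ spread unit mass over it. This contradicts the MTP. ∎

Until the end of Section 6, $\Gamma$ is finitely presented and does not have property (T). The graph $G$ is infinite, and $A\le \operatorname{Aut}(G)$ is closed, amenable and transitive.

Let $T$ be the universal covering tree of $G$, with every edge subdivided into three. Let $\pi:V(T)\to V(G)$ send a vertex to the projection of the nearest original vertex. Let $\Lambda\le\operatorname{Aut}(T)$ be the group of all lifts of elements of $A$. It also acts on $G$. Fix a vertex $t_0$ of $T$.

**Lemma 2.2 (Slow fields).** Let $\mu$ be a finitely supported probability measure on $\Lambda$, and let $R,\varepsilon>0$. There is a weakly mixing invariant random field $g:\Gamma\to\Lambda$ with marginal $\mu$ that is constant on $B(o,R)$ with probability at least $1-\varepsilon$. If $\Gamma$ is amenable, it can be chosen as a factor of iid.

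*Proof.* A group without property (T) has an orthogonal representation with almost invariant unit vectors and no nonzero finite-dimensional subrepresentation [BV]. The associated Gaussian action is weakly mixing [CW, KL]. An almost invariant vector gives a standard Gaussian field $(\xi_x)$ whose correlations on $B(o,R)$ are close to one. Take $g(x)$ to be a step function of $\xi_x$ with law $\mu$.

In the amenable case, let $\xi_x$ be the normalized sum of iid Gaussians over $xS$, where $S$ is a left Følner set. ∎

We define finitely supported measures $\mu_k$ on $\Lambda$ recursively. Let $Q_k$ be the finite set of all $\pi(\lambda_{k-1}\cdots\lambda_1t)$ with $\lambda_i\in\operatorname{supp}\mu_i$ and $d(t,t_0)\le k$. Choose $\mu_k$ so that, for $g\sim\mu_k$,

$$\text{the laws of } ga,\ a\in Q_k, \text{ are within } 1/k \text{ of each other in total variation.}\tag{2.1}$$

Reiter's condition gives such a measure on $A$. Only the action on $Q_k$ matters, so we may take it finitely supported and lift its atoms to $\Lambda$.

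Our probability space is an ergodic $\Gamma$-space, built in stages and generated by invariant $\sigma$-fields $\mathcal F_0\subset\mathcal F_1\subset\cdots$. The field $\mathcal F_0$ is generated by infinitely many iid uniform labels at each vertex. Stage $k$ begins by adding a field $g_k$ from Lemma 2.2, independent of $\mathcal F_{k-1}$ and with marginal $\mu_k$, such that

$$\mathbf P\big(g_k\text{ is not constant on }B(o,R_k)\big)\le2^{-k},\qquad R_k\uparrow\infty .$$

In Section 5 the stage adds further randomness, keeping ergodicity.

Put $\mathcal G=\sigma(g_1,g_2,\dots)$ and $Y_k(x)=g_k(x)\cdots g_1(x)$. The *frame* at $x$ is

$$F(x)=\lim_k Y_k(o)^{-1}Y_k(x)\in\Lambda .$$

The sequence is eventually constant by Borel–Cantelli.

Call a construction *equivariant* if its outcome for the shifted sample $x^{-1}\omega$ is obtained from its outcome for $\omega$ by applying $x^{-1}$ in $H$ and $F(x)^{-1}$ in $T$. The same definition applies to any countable $\Lambda$-set in place of $T$. For example, the fibers of an equivariant map $\Gamma\to V(G)$ form an invariant partition.

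We will make independent random choices indexed by finite objects, such as pairs $(x,v)\in\Gamma\times V(T)$. This can be done equivariantly. Describe the object in the frame of its base point, and use the label reserved there for that description. For a finite set without a base point, add such labels modulo 1 over its points. Each use takes fresh labels.

The next lemma plays the role of the Decoration lemma of [T].

**Lemma 2.3 (Mixing lemma).** Suppose that each $R_{k+1}$ is large enough in terms of the first $k$ stages. Let $X$ be a countable $\Lambda$-set, and let $Z:X\to\{0,1\}$ be an equivariant random function.

(i) Every $Z(a)$ is $\mathcal G$-measurable, up to null sets.

(ii) If $X=V(G)$, then either $Z\equiv0$ almost surely or $Z\equiv1$ almost surely.

*Proof.* When $\mathcal F_n$ is built, enumerate an $L^1$-dense set of $\mathcal F_n$-measurable indicators. At the end of stage $k$, let $\mathcal L_k$ be the finite set of variables $|\zeta-\psi(Y_k(o))|$. Here $\zeta$ is among the first $k$ indicators of one of $\mathcal F_0,\dots,\mathcal F_{k-1}$, and $\psi$ is any $\{0,1\}$-valued function on the finite range of $Y_k(o)$.

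Write $\xi_x(\omega)=\xi(x^{-1}\omega)$. By the mean ergodic theorem, there is a finitely supported probability measure $\nu_k$ on $\Gamma$ with

$$\mathbf E\max_{\xi\in\mathcal L_k}\Big|\sum_x\nu_k(x)\xi_x-\mathbf E\xi\Big|\le 1/k.\tag{2.2}$$

Our requirement on $R_{k+1}$ is that $B(o,R_{k+1})$ contain $\operatorname{supp}\nu_k$.

Fix $a,b\in X$ and $\varepsilon>0$. For $c\in\{a,b\}$, choose an enumerated indicator $\zeta_c$ with $\mathbf E|\zeta_c-Z(c)|\le\varepsilon$.

With probability at least $1-2^{-k}$, we have $F(x)=Y_k(o)^{-1}Y_k(x)$ on $\operatorname{supp}\nu_k$. On this event

$$Z(c)_x=Z(F(x)c)=\Psi(Y_k(x)c)$$

for a single random function $\Psi:X\to\{0,1\}$. The $\nu_k$-average of $\sum_c|(\zeta_c)_x-Z(c)_x|$ has expectation at most $2\varepsilon$, and (2.2) is uniform in $\Psi$. Hence there are deterministic functions $\Psi_k$ with

$$\sum_{c\in\{a,b\}}\mathbf E\big|\zeta_c-\Psi_k(Y_k(o)c)\big|\le2\varepsilon+o(1)\qquad(k\to\infty).\tag{2.3}$$

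This proves (i).

For (ii), note that $Y_{k-1}(o)c\in Q_k$ when $k$ is large. By (2.1), the conditional probability of $\Psi_k(Y_k(o)c)=1$ given $\mathcal F_{k-1}$ is within $1/k$ of a deterministic number $p_k$ that does not depend on $c$. If $p_k\ge1/2$, then (2.3) gives $\mathbf E(1-\zeta_c)\le4\varepsilon+o(1)$ for both values of $c$. Otherwise it gives $\mathbf E\zeta_c\le4\varepsilon+o(1)$ for both. Let $\varepsilon\to0$. ∎

From now on the $R_k$ satisfy this requirement. By (i), an equivariantly defined event is almost sure as soon as its conditional probability given $\mathcal G$ is almost surely positive.

## 3. From skeletons to tilings

By finite presentation, there is an $\ell\geq 3$ such that the cycles of length at most $\ell$ generate the cycle space of $H$ modulo 2. Call these cycles *short*. Put $M=10\ell+1$.

The proof of the next lemma uses the cycle-space approach to minimal cutsets from [BB, T1].

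**Lemma 3.1 (Filling lemma).** Let $X$ be a tree with at least one edge, and let $K_v\subset\Gamma$ for $v\in V(X)$. For each edge $vw$, let $\Gamma$ be split into a $v$-side and a $w$-side. An edge of $H$ *crosses* $vw$ if it joins these sides. Assume the following.

(a) No edge and no short cycle of $H$ crosses two different edges of $X$.

(b) For adjacent $v,w$, the union of the $K_u$ with $u$ closer to $v$ than to $w$ is a connected subset of the $v$-side.

(c) $K_v$ touches $K_w$ whenever $v\sim w$. Every $v$ has a neighbor $w$ such that every component of $K_v$ touches $K_w$.

Then there is a canonically defined tiling $(P_v)$ with adjacency graph $X$ such that $K_v\subset P_v$, and every edge between $P_v$ and $P_w$ crosses $vw$.

*Proof.* Fix $e=vw$. The components of the two sides form a connected bipartite graph under touching. The two unions in (b) lie in two adjacent vertices of this graph. By bipartiteness, every component is strictly closer to one of these two than to the other.

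This splits $\Gamma$ into two connected sets $D_e^v$ and $D_e^w$, each containing the corresponding union. Let $E_e$ be the set of edges between them. All these edges cross $e$. We will use the following observation twice:

$$\text{a subset of }E_e\text{ that meets every short cycle evenly is }\emptyset\text{ or }E_e.\tag{3.1}$$

Indeed, such a subset meets every cycle evenly, so it is the edge boundary of a vertex set. The indicator of that set is constant on each of the connected sets $D_e^v$ and $D_e^w$.

Let $e=vw$ and $e'=v'w'$ be distinct, with $w$ and $w'$ the two farthest endpoints. A short cycle that meets $E_e$ does not cross $e'$. So (3.1) applies to the edges of $E_e$ lying in $D_{e'}^{w'}$. An edge between $K_v$ and $K_w$ is not among them, hence there are none. The connected set $D_{e'}^{w'}$ therefore lies on one side of $E_e$. Since it contains $K_{w'}$, we get $D_{e'}^{w'}\cap D_e^w=\emptyset$.

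Given $x\in\Gamma$, orient each edge $e$ of $X$ towards the endpoint $v$ with $x\in D_e^v$. We have shown that no two edges point away from each other. There is also no infinite directed ray: if one started at $u$, a path from $K_u$ to $x$ would meet infinitely many of the disjoint sets $E_e$. So all edges point towards a unique vertex $v$, and we put $x$ in $P_v$. By (a), only parts with adjacent indices can touch, and the edges between $P_v$ and $P_w$ are exactly $E_{vw}$.

It remains to prove that $P_v$ is connected. Let $Q$ be a component of $P_v$, with edge boundary $\partial Q$, and let $w\sim v$. A short cycle that meets $E_{vw}$ meets $\partial Q$ evenly, and only within $E_{vw}$. By (3.1), $\partial Q\cap E_{vw}$ is empty or all of $E_{vw}$. Thus exactly one component of $P_v$ touches $P_w$.

By (c), $K_v$ lies in a single component, and this component touches all the neighbors. Any other component would have empty boundary, which is impossible. ∎

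View $T$ as a metric tree with edges of length one. A *chart* is a map $\varphi$ from a subset of $\Gamma$ to $T$ such that

$$d(\varphi(x),\varphi(y))\le d(x,y)/M,$$

and whose values lie at multiples of $1/M$ from the vertices. Since $M$ is odd, every value has a unique nearest vertex. The points whose value is nearest to $v$ form the *layer* $v$.

Let $\sigma=(u_0,\dots,u_n)$, $n\geq1$, be a geodesic of $T$. A *$\sigma$-rod* is a chart on a geodesic segment of $H$ along which the value moves monotonically from $u_0$ to $u_n$. When $H=\mathbb Z^d$ we use thick rods instead. Their domain is a translate of a box

$$\{(y,s)\in\mathbb Z^{d-1}\times\mathbb Z:\ \|y\|_\infty\le n,\ 0\le s\le N\},\tag{3.2}$$

and their value is such a monotone function of $s$. In both cases the layers of a rod are connected.

**Definition 2 (Skeleton).** Let $\varphi$ be an equivariant chart, and let $C_v\subset\varphi^{-1}(v)$, $v\in V(T)$, be equivariant connected one-ended sets. A rod contained in $\varphi$ is *attached* if each of its layers $u$ meets $C_u$. We call $(\varphi,(C_v))$ a *skeleton* if almost surely every edge $\sigma$ of $T$ has an attached $\sigma$-rod.

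**Proposition 3.2.** A skeleton yields an equivariant map $h:\Gamma\to V(T)$ whose fibers $P_v$ form a tiling with adjacency graph $T$. Moreover:

1. $P_v$ contains the layer $v$ of every attached rod.
2. Edges of $H$ that join different pairs of tiles are at distance at least $M-2$.
3. Every tile is one-ended, and adjacent tiles touch along infinitely many edges.

*Proof.* Let $K_v$ be the union of $C_v$ and the layers $v$ of all attached rods. These sets are connected, and $K_v$ touches $K_w$ when $v\sim w$.

For an oriented edge $e$ of $T$, let $s_e:T\to\mathbb R$ be the signed distance from its midpoint. Extend $s_e\circ\varphi$ to $\Gamma$ by

$$u_e(x)=\frac12\inf_y\Big(s_e(\varphi(y))+\frac{d(x,y)}M\Big)+\frac12\sup_y\Big(s_e(\varphi(y))-\frac{d(x,y)}M\Big).$$

This function is $1/M$-Lipschitz, and it changes sign when $e$ is reversed. Split $\Gamma$ according to its sign, tossing independent coins at its zeros. Both endpoints of a crossing edge have $|u_e|\le1/M$.

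Any two distinct edges $e,e'$ can be oriented so that $s_e\ge s_{e'}+1$. Then $u_e\ge u_{e'}+1$, so edges crossing $e$ are at distance at least $M-2$ from edges crossing $e'$. Lemma 3.1 now gives the tiling, with properties 1 and 2. Adjacent tiles touch infinitely often by Lemma 2.1.

Finally, let each vertex of $P_v$ spread unit mass over its nearest points of $C_v$, in the intrinsic metric of $P_v$. Suppose that removing a finite set from $P_v$ leaves two infinite components. Since $C_v$ is one-ended, one of them meets $C_v$ in a finite set. All vertices of that component send their mass to a finite set, contradicting the MTP. ∎

## 4. Skeletons in amenable groups

By theorems of Gromov and Varopoulos (see [W]), $H$ is recurrent if $\Gamma$ is finite, virtually $\mathbb Z$ or virtually $\mathbb Z^2$. In all other cases $H$ is transient and $V(r)\ge cr^3$.

**Proposition 4.1.** Suppose that $\Gamma$ is amenable and $H$ is transient. Then there is a skeleton, built from iid labels, in which every finite geodesic $\sigma$ of $T$ has an attached $\sigma$-rod.

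We build a hierarchy of geodesic roads for each vertex of $T$. Cubic growth lets roads with different values miss each other. We then add rare noise, so that the classical uniqueness arguments apply. Häggström and Mester [HM] used noise of this kind on one-ended trees.

Put $f(x)=F(x)t_0$, and let $\rho_k$ be the diameter of the set of possible values of $Y_k(o)t_0$. Choose increasing integers $i_k\ge4\rho_k^2$, and require $R_k\ge4^{i_k}$. If $k$ is large and $i_k\le i<i_{k+1}$, then all $g_m$ with $m>k$ are constant on $B(o,4^i)$. So almost surely

$$d(f(o),f(x))\le\tfrac12\sqrt i\quad\text{for all }x\in B(o,4^i)\text{ and all large }i.\tag{4.1}$$

In the rest of this section, probabilities are conditional on $\mathcal G$, and the meaning of "large" may depend on $\mathcal G$.

Let $L_i$ be the least radius with $V(L_i)\ge i8^{i+1}$. Then

$$L_i\le Ci2^i\qquad\text{and}\qquad V(L_i)\le Ci8^{i+1}.$$

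We only use indices $i\ge i_0$, where $i_0$ is such that $L_i\le3^i$ from then on.

A *possible piece* of *rank* $i$ and base $x$ is a chart with nonempty domain in $B(x,3^i)$ and values within $\sqrt i$ of $f(x)$. The *pieces* are a random collection of these, of two kinds.

* **Roads.** For each $i$, each pair $(x,v)$ with $d(v,f(x))\le\sqrt i$ is an *$i$-hub* with probability $8^{-i}$, independently. Suppose that $(x,v)$ is an $i$-hub, $(y,v)$ is an $(i+1)$-hub, and $d(x,y)\le L_i$. Then $[x,y]$, with constant value $v$, is a piece of rank $i$ and base $x$.
* **Noise.** Independently, each possible piece of rank $i$ is included with probability $\varepsilon_i\in(0,1)$. We take $\varepsilon_i$ so small that a given vertex lies in at most $4^{-i}$ such pieces in expectation.

The expected number of roads of rank $i$ and a given value through a given vertex is at most

$$8^{-i}\,8^{-i-1}\,V(L_i)(L_i+1)\le C'i^24^{-i}.\tag{4.2}$$

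Two charts *conflict* if their union is not a chart. A piece *survives* if it conflicts with no piece of equal or higher rank, whether or not that piece survives. The union $\varphi$ of the surviving pieces is an equivariant chart. Let $U_v$ be the union of the domains of the surviving pieces with constant value $v$.

**Lemma 4.2.** Let $j$ be large, $z\in B(o,3^j)$ and $d(t,f(o))\le\sqrt j$. The expected number of pieces of rank at least $j$ that conflict with the one-point chart $z\mapsto t$ is at most $3^{-j}$. Almost surely, every finite chart conflicts with only finitely many pieces.

*Proof.* Suppose that a possible piece of rank $i$ and base $x$ has value $t'$ at $y$, and that $s:=d(z,y)<Md(t,t')$. Let $m\ge\max(i,j)$ be the least integer with $s\le3^m$. Then $d(o,x)\le3^{m+1}\le4^m$, so (4.1) gives

$$d(t,t')\le3\sqrt m,\qquad s\le3M\sqrt m .$$

For large $j$ this is incompatible with $s>3^{m-1}$. Hence $m=\max(i,j)$.

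Thus only finitely many possible pieces of each rank can conflict with $z\mapsto t$. For $i\ge j$ there are $e^{O(\sqrt i)}$ choices of $(y,t')$. By (4.2), the expectation is at most

$$\sum_{i\ge j}e^{O(\sqrt i)}\,i^24^{-i}\le3^{-j}.\qquad∎$$

**Lemma 4.3 (Rays).** Fix $v\in V(T)$, and let $x\in B(o,(5/2)^j)$. With probability tending to one as $j\to\infty$, uniformly in $x$, there is a sequence $x=x_j,x_{j+1},\dots$ with the following properties for all $i\geq j$:

* $(x_{i+1},v)$ is an $(i+1)$-hub, and $d(x_i,x_{i+1})\le L_i$;
* the segment $[x_i,x_{i+1}]$, with value $v$, conflicts with no piece of rank at least $i$.

*Proof.* Choose the $x_i$ successively, looking only at hubs with value $v$. For large $j$ we always have $B(x_i,L_i)\subset B(o,3^i)$. By (4.1), every vertex of this ball is eligible to be an $(i+1)$-hub with value $v$. So step $i$ fails with probability at most $(1-8^{-i-1})^{V(L_i)}\le e^{-i}$.

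Only noise pieces and roads with other values can conflict with the segments, and these are independent of the sequence. By Lemma 4.2, the total probability of failure is at most

$$\sum_{i\ge j}\big(e^{-i}+(L_i+1)3^{-i}\big)\longrightarrow0.\qquad∎$$

*Proof of Proposition 4.1.* In Lemma 4.3, the segments with $i>j$ are surviving roads. Each vertex carries only finitely many hubs, so their union is infinite. Hence $U_v$ almost surely has an infinite cluster.

Let $N_v$ be the number of infinite clusters of $U_v$. By Lemma 2.3(i), it is $\mathcal G$-measurable.

Any finite chart $p$ can be *inserted*: add it as a noise piece whose rank exceeds that of every piece conflicting with it. Then $p$ survives, the finitely many pieces conflicting with it do not, and all other pieces keep their status. Insertion takes events of positive probability to events of positive probability.

We now argue as in [NS, BK].

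* Suppose that $2\le N_v<\infty$. Inserting a path with value $v$ between two infinite clusters decreases $N_v$. This is impossible.
* Suppose that $N_v=\infty$. Inserting a connected set with value $v$ that meets three infinite clusters creates a cluster with at least three ends. It is a cluster of the invariant percolation $\bigcup_wU_w$, because different $U_w$ do not touch. An invariant percolation on an amenable Cayley graph has no such cluster [BK, BLPS].

So $U_v$ has a unique infinite cluster $C_v$. Suppose that removing a finite set $\Sigma$ from $C_v$ leaves two infinite components. Inserting $\Sigma$ with a constant value other than $v$ removes from $U_v$ a finite set containing $\Sigma\cap U_v$. This makes $N_v\ge2$, a contradiction. Hence $C_v$ is one-ended.

Finally, fix $\sigma=(u_0,\dots,u_n)$ and a large $j$. Take a $\sigma$-rod of length $4nL_j$ starting at $o$, whose value is $u_k$ at all positions within $2L_j-M$ of position $4kL_j$. Let $x^k$ be the point of its axis at position $4kL_j$. Apply Lemma 4.3 to each pair $(x^k,u_k)$.

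The first segment of the $k$th ray lies in $B(x^k,L_j)$. So it is at distance at least $L_j-M\ge Mn$ from the other first segments, and from the points of the rod with value other than $u_k$. Therefore the rod and the first segments do not conflict with each other.

The rod has $O(L_j)$ points. By Lemma 4.2, with probability tending to one it conflicts with no piece of rank at least $j$. On these events, add the rod and the first segments as noise pieces of rank $j$. They survive, and so do the later segments of the rays. Thus an attached $\sigma$-rod exists with positive probability. By Lemma 2.3(i), it exists almost surely. ∎

## 5. Skeletons in nonamenable groups

**Proposition 5.1.** If $\Gamma$ is nonamenable and has the sparse unique cluster property, then there is a skeleton.

The Burton–Keane argument is not available here. Instead we use the fact that connected sets withstand sparse damage.

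**Lemma 5.2.** Let $W$ be an invariant nonempty connected subset of a nonamenable Cayley graph. For every $\varepsilon>0$ there is a $\delta>0$ with the following property. If $(W,\Sigma)$ is invariant and $\Sigma$ has density at most $\delta$, then the finite components of $W\setminus\Sigma$ have total density at most $\varepsilon$.

*Proof.* Choose invariantly a nearest point $w(x)\in W$ for every $x$, and a path in $W$ from $w(x)$ to $w(y)$ for every oriented edge $(x,y)$. The fibers of $w$ are finite by the MTP. Call an oriented edge *bad* if its path meets $\Sigma$. The probability of being bad tends to zero with $\delta$, uniformly over $\Sigma$.

If $Q$ is a finite component of $W\setminus\Sigma$, then all edges leaving the finite set $w^{-1}(Q)\supset Q$ are bad. By nonamenability, there are at least $c|w^{-1}(Q)|$ of them. Apply the MTP within these finite sets. ∎

*Proof of Proposition 5.1.* We first describe a *fresh sparse set*. Take an invariant connected set $W_0$ of small density. Join it ergodically with the randomness used so far, keeping the labels in $\mathcal F_0$ independent. Then add an independent Bernoulli set, together with the geodesics from its points to their nearest points of $W_0$.

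Each vertex lies on only finitely many of the possible geodesics, so the resulting connected set $W$ can have arbitrarily small density. It almost surely meets each of any countably many infinite sets determined earlier.

We modify an invariant chart $\psi$ in steps, starting with the empty chart. During stage $k$ its values lie in a deterministic finite subtree $S_k$, of diameter $\rho$. We choose $S_k$ to contain all possible values of $g_k(o)S_{k-1}$ and of $Y_k(o)B_T(t_0,k)$. There are three kinds of steps.

* **Turn.** Replace $\psi(x)$ by $g_k(x)\psi(x)$. Delete $x$ from the domain if $g_k$ is not constant on $B(x,M\rho)$.
* **Join$(v)$.** Take a fresh sparse set $W$. Delete the points within $M\rho$ of $W$ whose value is not $v$, and give $W$ the value $v$. Afterwards $\psi^{-1}(v)$ has a unique infinite cluster.
* **Collar$(v,w)$**, for $v\sim w$. Take a fresh sparse set $W$. Delete the points within $M(\rho+1)$ of $W$ whose value is not $v$. Then give every point at distance $i\le M$ from $W$ the value at distance $i/M$ from $w$ on the edge $wv$.

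Each step produces a chart. Stage $k$ consists of a Turn, followed by Join$(v)$, Collar$(v,w)$, Join$(v)$ for each oriented edge $(v,w)$ of $S_k$ in turn.

The *damage* of a step is the set where $g_k$ is not locally constant as above, or the stated neighborhood of $W$. Its density can be made as small as we like. So at any time we may *promise* that all future damage will have total density below a prescribed positive number. All promises can be kept, since only finitely many precede each step.

Let $\psi_k$ be the chart after stage $k$. With summable damage, the charts $Y_k(o)^{-1}\psi_k$ stabilize pointwise to an equivariant chart $\varphi$. At any moment of stage $k$, for any $R$, a promise can ensure each of the following with probability as close to one as we wish.

(P1) On $B(o,R)$, the chart $\varphi$ equals $Y_k(o)^{-1}\psi$, and this ball suffers no further damage.

(P2) For a given invariant connected set $K$ on which $\psi$ has a constant vertex value, every point of $K\cap B(o,R)$ lies in an infinite connected set on which $\varphi$ is constant.

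Here (P2) follows from Lemma 5.2, since all later fields are constant on any connected set that avoids the damage. We make the following promises, with total error probability at most $2^{-k}$ in stage $k$.

*Uniqueness and one end.* Before Join$(v)$, consider all $\Sigma\subset B(o,k)$ and all finite components of $\psi^{-1}(v)\setminus\Sigma$ that meet $B(o,k)$. Choose $R$ so that with high probability they lie in $B(o,R-1)$, and promise (P1).

The fresh set then avoids $B(o,k)$, and it meets all infinite components of the sets $\psi^{-1}(v)\setminus\Sigma$. So the points of $B(o,k)$ in infinite components become connected to each other outside $\Sigma$. After the step, promise (P1) for a ball that contains such connections with high probability.

It follows that, almost surely, $\varphi^{-1}(u)\setminus\Sigma$ has at most one infinite component, for every vertex $u$ of $T$ and every finite $\Sigma$. Indeed, apply the above to $v=Y_k(o)u$ for large $k$.

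*Rods.* Before Collar$(v,w)$, let $K$ be the infinite cluster of $\psi^{-1}(v)$. By Lemma 5.2 and ergodicity, if $W$ is sparse enough, then $\{x\in K:d(x,W)\ge M\}$ has an infinite component. Since $K$ is connected and meets $W$, this component contains a point at distance exactly $M$ from $W$. After the step, a geodesic from that point to $W$ is a rod joining an infinite cluster of value $v$ to $W$.

Choose $R$ so that $B(o,R)$ contains such a rod with high probability. Promise (P1), and promise (P2) for $W$. After the following Join$(v)$, the other end of the rod lies in the unique infinite cluster of value $v$. Promise (P2) for this cluster too.

Consequently every $\varphi^{-1}(u)$ has an infinite cluster $C_u$, which is unique and one-ended, and every edge of $T$ has an attached rod. ∎

## 6. Folding; representing $G$ by indistinguishable tiles

Let $h$ and $(P_v)$ be given by Proposition 3.2. The map $\pi\circ h:\Gamma\to V(G)$ is Lipschitz, but its fibers need not be connected. We refer to values in $V(G)$ as *colors*.

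**Definition 3 (Patch).** Let $\sigma$ be a geodesic of $T$ whose endpoints have the same color. A *$\sigma$-patch* is a finite set $\Sigma$ together with a Lipschitz map $h':\Gamma\to V(G)$, equal to $\pi\circ h$ outside $\Sigma$, such that:

* each $P_v\setminus\Sigma$ lies in a single monochromatic component of $h'$;
* these components cover $\Gamma$;
* the components belonging to the two endpoints of $\sigma$ coincide.

**Lemma 6.1.** Let $\mathcal S$ be a $\Lambda$-invariant family of such geodesics. Suppose that any two vertices of $T$ with the same color are linked by a chain of members of $\mathcal S$ and monochromatic edges. If almost surely every $\sigma\in\mathcal S$ has a patch, then $G$ is a factor of $H$.

*Proof.* A *window* for a patch is a finite set $D$ that contains $\Sigma$, its neighbors, and the following witnesses:

* a monochromatic path from each point of $\Sigma$ to the outside of $\Sigma$;
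* a monochromatic path between any two outer neighbors of $\Sigma$ in the same tile;
* a monochromatic path between points outside $\Sigma$ of the two end tiles of $\sigma$;
* for any two tiles joined by an edge meeting $\Sigma$, another such edge disjoint from $\Sigma$.

Every patch has a window, by Proposition 3.2. A given set $D$ is a window for a finite number $N_D$ of pairs ($\sigma$, patch).

Select each patch with window $D$ independently, with probability $2^{-r-V(r)}/N_D$, where $r=\operatorname{diam}D$. A vertex then lies in at most one selected window in expectation. Keep a selected patch if its window is disjoint from all other selected windows. Each patch has a positive conditional probability of being kept. By Lemma 2.3(i), almost surely some $\sigma$-patch is kept for every $\sigma\in\mathcal S$.

Apply all the kept patches at once. This gives an equivariant Lipschitz map $\bar h:\Gamma\to V(G)$. The unpatched vertices of any $P_v$ lie in one monochromatic component, because a path in $P_v$ can be rerouted inside each window. Every vertex belongs to one of these components, and adjacent tiles still touch at unpatched vertices. The assumption on $\mathcal S$ now shows that the fibers of $\bar h$ are connected. They are infinite, and they form an invariant tiling $\mathcal P$ with adjacency graph $G$.

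For an invariant Borel set $\mathcal A$, the function

$$Z(a)=\mathbf 1\{(\mathcal P,\bar h^{-1}(a))\in\mathcal A\},\qquad a\in V(G),$$

is equivariant. Lemma 2.3(ii) gives indistinguishability with scenery. ∎

Consider a non-backtracking walk in $G$ that follows a possibly empty stem, goes once around a cycle of length $k$, and returns along the stem. Lift it to $T$, and prolong the resulting geodesic by one step at each end. Call the result a *$k$-lollipop*.

If $G$ is $k$-simply connected, then such walks around cycles of length at most $k$ generate its fundamental group. So the corresponding lollipops satisfy the linking assumption of Lemma 6.1.

**Lemma 6.2 (Triangles).** Every 3-lollipop has a patch.

*Proof.* Write $\sigma=(u_0,\dots,u_n)$, where $u_m,\dots,u_{n-m}$ is the lifted triangle and $m\ge1$. Identify $u_i$ with $u_{n-i}$ for $i<m$, and collapse the lifted triangle to one vertex $z$. This gives a tree $X$ and a quotient map $q:T\to X$. Root $X$ at $r=q(u_0)$.

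Every vertex of $X$ other than $z$ has a well-defined color. Because of the subdivision, every neighbor of $z$ has one of the three colors of the triangle.

Let $\gamma$ be a finite path in $H$ from $P_{u_0}$ to $P_{u_n}$, and put $h_1=q\circ h$. Let $h_2(x)$ be the vertex on the geodesic from $r$ to $h_1(x)$ at depth

$$\min\big\{d(r,h_1(x)),\ \lfloor d(x,\gamma)/\ell\rfloor\big\}.$$

By Proposition 3.2, $d(r,h_1(x))\le \mathrm{const}+d(x,\gamma)/(M-2)$. Hence the set $\Sigma_0=\gamma\cup\{h_2\ne h_1\}$ is finite.

On an edge or a short cycle, $h_1$ takes at most two values, and these are adjacent. The integer part takes at most two consecutive values there. So $h_2$ also takes at most two values, which are adjacent. Thus the sides defined by $h_2$ satisfy condition (a) of the Filling lemma.

Let $K_v^0$ be the unique infinite component of $P_v\setminus\Sigma_0$. These sets cover all but a finite set $\Sigma$, and $K_v^0$ touches $K_w^0$ whenever $v\sim w$. Put

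$$K_r=P_{u_0}\cup\gamma\cup P_{u_n},\qquad K_\xi=\bigcup_{q(v)=\xi}K_v^0\quad(\xi\ne r).$$

Then $h_2=\xi$ on $K_\xi$.

The preimage under $q$ of a side of an edge of $X$ is either a subtree, or two subtrees containing $u_0$ and $u_n$ respectively. This gives condition (b). Every $K_\xi$ is connected, except possibly for $\xi=q(u_i)$ with $0<i<m$. In that case both of its parts touch $K_{q(u_{i-1})}$. This gives condition (c).

We obtain a tiling $(P'_\xi)$ with adjacency graph $X$. For $\xi\ne z$, give $P'_\xi$ the color of $\xi$. In $P'_z$, keep the old colors on $K_z$, and give each remaining vertex the color of a neighbor that is closer to $K_z$ within $P'_z$. The tile $P'_z$ and its neighbors use only three mutually adjacent colors, so the coloring is Lipschitz. It is a $\sigma$-patch on $\Sigma$. ∎

The next two lemmas drill tunnels through rods, in the spirit of the edge-adding lemma of [T].

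**Lemma 6.3 (Squares).** Let $H=\mathbb Z^d$, $d\ge3$, with the skeleton of Proposition 4.1. Then every 4-lollipop has a patch.

*Proof.* Take an attached $\sigma$-rod, with coordinates (3.2). On it, $\pi\circ h(y,s)=w_n(s)$ for some word $w_n$. The runs of equal letters in $w_n$ spell out the closed walk, and its middle runs have colors $a,b,c,e,a$.

Define $w_{n-1}$ by recoloring the middle $b$-run with $a$ and the middle $c$-run with $e$. The middle runs now read $a,e,a$. Obtain each further word by giving the central run the common color of its two neighbors, until the word is constant. This defines $w_n,\dots,w_0$, with $w_0$ constant.

Consecutive letters of each word are equal or adjacent in $G$. So are the letters of $w_i$ and $w_{i+1}$ at the same position. The first and last letters never change. Hence

$$h'(y,s)=w_{\|y\|_\infty}(s)$$

is Lipschitz and agrees with $\pi\circ h$ on the boundary of the box.

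Every run of $w_i$ overlaps a run of the same color in $w_{i+1}$. So every vertex of the box has a monochromatic path to the boundary. Since $d\ge3$, each layer meets the boundary in a connected set, and paths in the old tiles can be rerouted there. The axis joins the two end tiles. Thus $h'$ is a patch on the interior of the box. ∎

**Lemma 6.4 (All cycles, in $\mathbb R^d$).** For $d\ge3$, the graph $G$ has a representation in $\mathbb R^d$ as in Theorem 1.4(c).

*Proof.* Start with $H=\mathbb Z^d$, and replace each vertex by the unit cube centered at it. Let $\sigma$ be any geodesic whose endpoints have the same color $a$, and take an attached $\sigma$-rod.

The cubes of its interior vertices form the preimage of the rectangle $[0,n-\frac12]\times[\frac12,N-\frac12]$ under the map $(y,s)\mapsto(\|y\|_\infty,s)$. The side $\|y\|_\infty=n-\frac12$ of this rectangle is colored by the rod. Give the other three sides the color $a$. Cone this boundary coloring from the center of the rectangle, and pull it back.

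The resulting regions are polyhedral, and each is attached to an outer layer of its color. Two of them share a $(d-1)$-dimensional face only if they are consecutive around the center. The two end tiles are joined along the axis. So we have a $\sigma$-patch, with touching understood through $(d-1)$-dimensional faces, and with the box as its window.

The proof of Lemma 6.1 applies to these patches without change. It gives a $\mathbb Z^d$-invariant locally finite polyhedral tiling with adjacency graph $G$, whose tiles are indistinguishable with scenery. Translate it by a uniform element of $[0,1]^d$, and then apply a uniform orthogonal map. ∎

## 7. Obstructions; proofs of the theorems

**Proposition 7.1.** If $T_3$ is a factor of a Cayley graph $H$ of $\Gamma$, then $\Gamma$ satisfies condition 3 of Theorem 1.3.

*Proof.* Write $P(x)$ for the tile of $x$.

*Sparse clusters.* This is a variant of Gaboriau's argument for normal subgroups [G]. Mark each tile independently with probability $\varepsilon$. Open each geodesic $[x,xg]$ independently with probability $p_g>0$, where $\sum_g(d(o,g)+1)p_g\le\varepsilon$.

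By Lemma 2.1, any two tiles realize their distance at infinitely many places. So they are joined by an open geodesic. The marked tiles, together with the open geodesics that meet them, form a connected set of density at most $2\varepsilon$.

*Property (T).* A tree metric is conditionally negative definite. Hence so is the function $x\mapsto\mathbf E\,d(P(o),P(x))$. Under property (T), every such function is bounded [BHV], say by $C$. For an independent simple random walk $(X_n)$, this gives

$$\mathbf P\big(d(P(o),P(X_n))\le2C\big)\ge1/2\quad\text{for all }n.\tag{7.1}$$

By [LS, Lemma 4.2], the walk almost surely visits each cluster of an invariant percolation with a limiting frequency, and this frequency is an invariant measurable function of the cluster. Indistinguishability makes all the frequencies equal. Since there are infinitely many tiles, they are all zero. Only finitely many tiles lie within distance $2C$ of $P(o)$, so this contradicts (7.1).

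*The planar case.* We adapt the $K_{3,3}$ argument of [T]. Suppose that $\Gamma$ is virtually $\mathbb Z^2$. Take a quasi-isometry $\Phi:H\to\mathbb R^2$ that is linear on edges. Choose $r$ such that subgraphs at distance at least $r$ have disjoint images.

Fix a tile $P$. In each of the three branches at $P$, choose a tile at adjacency distance $r$ from $P$. Let $B_i$ be the union of this tile and all the tiles beyond it, for $i=1,2,3$. A *tripod* consists of three finite paths from a common vertex of $P$, where the $i$th path runs to $B_i$ within $P$ and the $i$th branch.

By Lemma 2.1, there are infinitely many tripods of some fixed size. Choose three at mutual distance at least $r$. The image of an $i$th leg avoids $\Phi(B_j)$ for $j\ne i$. Stop it when it first hits $\Phi(B_i)$. The three stopped tripods and the three disjoint connected sets $\Phi(B_i)$ give a $K_{3,3}$ minor in a plane graph, a contradiction. ∎

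The first part of this proof applies to any invariant tiling with infinite tiles and an infinite locally finite adjacency graph. One example, for suitable generators, is the tiling by cosets of an infinite finitely generated normal subgroup of infinite index. This accounts for the nonamenable examples after Theorem 1.3.

**Proposition 7.2.** Every factor $G$ of a $k$-simply connected Cayley graph $H$ is $k$-simply connected.

*Proof.* The tiles are connected, so every closed walk of $G$ is the image of a closed walk of $H$. The latter is a product of conjugates of cycles of length at most $k$. Their images are closed walks of length at most $k$, which are contractible once the discs are attached. ∎

**Proposition 7.3.** Suppose that $G$ is a factor of an amenable Cayley graph, or has a representation as in Theorem 1.4(c). Then $G$ is amenably transitive.

*Proof.* Let $\Gamma$ be the acting group, which is $\operatorname{Isom}(\mathbb R^d)$ in the second case. It is amenable, and indistinguishability implies that it acts ergodically on the space $\Omega$ of tilings. The isomorphism type of the adjacency graph rooted at a tile is an invariant property. So $J=\operatorname{Aut}(G)$ is transitive. Let $K\le J$ be a vertex stabilizer, which is compact and open.

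Choose measurably an isomorphism from $G$ to the adjacency graph of each tiling. This identifies $\Omega\times J$ with the space of pairs (tiling, isomorphism). The action of $\Gamma$ on this space is the skew product of a $J$-valued cocycle, and it commutes with the action of $J$ by precomposition. The space $\mathcal M$ of $\Gamma$-ergodic components, with the induced $J$-action, is the Mackey range of the cocycle.

We use two results of Zimmer [Z]. The Mackey range of a cocycle over an ergodic action of an amenable group is an amenable $J$-space. A homogeneous space $J/A$ is an amenable $J$-space only if $A$ is amenable.

A function on $\Omega\times J$ that is invariant under both $\Gamma$ and $K$ is an invariant function of the pair (tiling, tile). By indistinguishability, it is almost everywhere constant. So $K$ acts ergodically on $\mathcal M$.

An ergodic action of a compact group is essentially transitive. Hence $\mathcal M=J/A$ for a closed amenable subgroup $A$, and some $K$-orbit is conull. All $K$-orbits in $J/A$ are open, so there is only one. Thus $J=AK$, which says that $A$ is transitive on $G$. ∎

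*Proof of Theorem 1.3.* Clearly 2 implies 1, and 1 implies 3 by Proposition 7.1.

If $\Gamma$ is nonamenable and satisfies 3, Proposition 5.1 gives a skeleton. If $\Gamma$ is amenable and $H$ is transient, Proposition 4.1 gives one. In both cases, Proposition 3.2 and Lemmas 6.1 and 6.2 yield 2. In the amenable case all the randomness comes from iid labels.

It remains to check that 3 implies transience. Finite groups have property (T). In a virtually $\mathbb Z$ group, an invariant nonempty connected set reaches both ends. It therefore meets every translate of a finite set separating the ends, and cannot be sparse. Virtually $\mathbb Z^2$ groups are excluded by assumption. ∎

*Proof of Theorem 1.4.* Necessity follows from Propositions 7.2 and 7.3, since $\mathbb Z^d$ is 4-simply connected. For sufficiency, apply Propositions 4.1 and 3.2. Then use Lemmas 6.1–6.3 for (a), Lemmas 6.1 and 6.2 for (b), and Lemma 6.4 for (c). ∎

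*Proof of Theorem 1.2.* Apply Theorem 1.3 to $\mathbb Z^d$. ∎

## 8. Questions and further directions

Finite presentation enters the construction only through the Filling lemma.

**Question 8.1.** Are conditions 1 and 3 of Theorem 1.3 equivalent for all finitely generated groups?

Proposition 7.2 does not use indistinguishability, while Proposition 7.3 needs the scenery.

**Question 8.2.** Which 4-simply connected transitive graphs can be represented in $\mathbb Z^3$ if the tiles only have to be indistinguishable as subsets of $\mathbb Z^3$?

A nonamenable group can have factors that are not amenably transitive, such as suitable Cayley graphs of its quotients.

**Question 8.3.** What are all the factors of a Cayley graph of $F_2\times F_2$, or of a hyperbolic 3-manifold group?
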